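\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ver}{{\rm Ver}}
\newcommand{\FOLie}{{\rm FOLie}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A short proof of the PBW theorem in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Etingof's theorem that an operadic Lie algebra
in the Verlinde category $\Ver_p$ has the PBW property if and only if it
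satisfies the $p$-Jacobi identity. In degree $n$, the problem is to find a
fixed point of an affine action of the symmetric group $S_n$. For $n<p$ we
average over the group. For $n=p$ the $p$-Jacobi identity allows us to use an
explicit weighted average instead. For $n>p$ the fixed point is assembled from
those of lower degrees. The proof is the same for all primes, and applies to
Lie algebras of infinite length.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main result of
\cite{E}, the Poincar\'e--Birkhoff--Witt theorem in the Verlinde category
$\Ver_p$. Let $L$ be an object of $\Ver_p$ with a skew-symmetric bracket
satisfying the Jacobi identity. Etingof discovered that the natural surjection
$SL\to {\rm gr}U(L)$ may have a kernel. He proved that it is an isomorphism
exactly when $L$ satisfies one more identity, of degree $p$, called the
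$p$-Jacobi identity (\cite{E}, Theorem 6.6; Theorem \ref{main} below).

The proof in \cite{E} is homological. It extends Koszul duality to tensor
categories, computes the internal Yoneda algebras of exterior algebras in
$\Ver_p$ using the theory of almost Koszul algebras, and studies the spectral
sequence of a deformation. The differentials are controlled by the
Campbell--Baker--Hausdorff formula and by a computation in degree $p$, which
uses Klyachko's theorem and the Frobenius functor. The primes $2$ and $3$ are
treated separately. Section 7 of \cite{E} contains a second approach, but it
assumes additional identities in all degrees, so it does not show that the
$p$-Jacobi identity suffices. Later papers, such as \cite{APS,ACEOPS,N}, quote
the theorem from \cite{E}, and we know of no other proof of it.

Our proof uses no homological algebra and no modular representation theory of
symmetric groups, and it does not assume the classical PBW theorem. The rule
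``replace $xy$ by $yx+[x,y]$'' defines an affine action of $S_n$, and it is
enough to find a fixed point of this action for every $n$. For $n<p$ one takes
the barycenter of an orbit. The remaining degrees are handled by two
observations. First, the sum of all elements of $S_p$ is congruent modulo $p$
to a Lie element. Dividing their difference by $p$, we get a system of weights
on $S_p$ of total mass $1$ modulo $p$, and the $p$-Jacobi identity provides an
orbit whose barycenter with these weights is fixed. Second, for $n>p$ induction
gives fixed points of the subgroups $S_r\times S_{n-r}$, which reduces the
problem to the $n$-th tensor power of a simple object $X$. The case $X=\one$ is
trivial. Otherwise $S^{n-2}X=0$, which forces the fixed points of $S_{n-1}$ and
$S_{n-2}\times S_2$ to coincide; and these two subgroups generate $S_n$.

Several ingredients are known. The verification of the Coxeter relations in
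Lemma \ref{action} is the calculation in the classical proof of the PBW theorem
(\cite{J}, Chapter V). The obstruction to the PBW theorem over a ring was
studied by Higgins \cite{H}, and an approach through $S_n$-modules in symmetric
monoidal categories is given by Schedler (\cite{S}, Section 5); the framework
of Subsection \ref{aff} should be credited to these sources. The congruence
mentioned above is the multilinear form of the Zassenhaus--Jacobson formula,
and Lemma \ref{weights} is an elementary counterpart of the known description
of the modular Lie module in degree $p$ (\cite{BS,ES}). The vanishing of
symmetric powers in $\Ver_p$ comes from \cite{V}. We prove all of these
ingredients in the form in which we need them, and assume only the
construction of $\Ver_p$ and standard properties of tilting modules.

Section 2 contains the definitions and three short lemmas. In Section 3 we
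prove the theorem. In Section 4, which is not needed for the proof, we show
that the same method gives the explicit form of the $p$-Jacobi identity found
in \cite{E}.

\section{Auxiliary results on $\Ver_p$ and the Lie operad}

\subsection{The Verlinde category}
Fix an algebraically closed field $\kk$ of characteristic $p>0$. Let $V$ be the
$2$-dimensional representation of $\mathbf{SL}(2)$ over $\kk$. The modules
$V_m:=S^{m-1}V$, $1\le m\le p$, are simple and tilting. Tilting modules are
closed under tensor products and direct summands, and are determined up to
isomorphism by their characters (\cite{Ja}, Chapter II.E). The category
$\Ver_p$ is the quotient of the category of tilting modules by negligible
morphisms (see \cite{O}, 3.2 and 4.3.2). The quotient functor
$T\mapsto \overline T$ is $\kk$-linear, full and symmetric monoidal. The
category $\Ver_p$ is semisimple, its simple objects are
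$L_m:=\overline{V_m}$ for $1\le m\le p-1$, with $L_1=\one$, and
$\overline{V_p}=0$.

The word ``object'' will include ind-objects. Thus every object is a direct
sum, possibly infinite, of simple ones, and every subobject is a direct
summand. We write $S^nX$ for the $S_n$-coinvariants of $X^{\otimes n}$, and
$\wedge^2X$ for the image of $1-(12)$ on $X^{\otimes 2}$. In particular,
$\wedge^2\one=0$ for every $p$.

\begin{lemma}\label{vanish} {\rm (\cite{V}; \cite{EOV}, Proposition 2.4)}
If $2\le m\le p-1$ and $i>p-m$, then $S^iL_m=0$.
\end{lemma}

\begin{proof}
It suffices to take $i=p-m+1$. Then $i<p$, so $S^iV_m$ and $\wedge^iV_p$ are
direct summands of tensor powers, hence tilting. The usual bijection between
weakly increasing sequences of length $i$ in $[1,m]$ and strictly increasing
ones in $[1,m+i-1]=[1,p]$ shows that they have the same character. So they are
isomorphic, and $S^iL_m=\overline{S^iV_m}$ is a direct summand of
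$\overline{V_p}^{\,\otimes i}=0$.
\end{proof}

\subsection{Lie elements in the group algebra}
We will write morphisms as multilinear formulas, in which letters label tensor
factors and are reordered by means of the symmetry. Accordingly, we identify
$\ZZ S_n$ with the group of multilinear polynomials in noncommuting variables
$x_1,\dots,x_n$: the word $x_{i_1}\cdots x_{i_n}$ is the permutation which acts
on $n$-th tensor powers by
$$
x_1\otimes\dots\otimes x_n\mapsto x_{i_1}\otimes\dots\otimes x_{i_n},
$$
and the product is composition. So left multiplication by $s_i:=(i,i+1)$ swaps
the letters in places $i$ and $i+1$, while right multiplication by a
permutation renames the variables. Let $\varepsilon(a)$ be the sum of the
coefficients of an element $a$ of the group algebra, and let
$$
\theta_n:=[\dots[[x_1,x_2],x_3],\dots,x_n]\in \ZZ S_n
$$
be the iterated commutator. For $n\ge 2$ we have $\varepsilon(\theta_n)=0$.

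Let $\Lie_n$ be the $n$-th component of the Lie operad over $\ZZ$. By
skew-symmetry and the Jacobi identity, it is spanned by the brackets
$[\dots[x_1,x_{i_2}],\dots,x_{i_n}]$. The expansion of such a bracket in
$\ZZ S_n$ contains just one word beginning with $x_1$, namely
$x_1x_{i_2}\cdots x_{i_n}$, and its coefficient is $1$. Hence $\Lie_n$ embeds
in $\ZZ S_n$ as the right ideal $\theta_n\ZZ S_n$, and the words not beginning
with $x_1$ form a basis of $\ZZ S_n/\Lie_n$. In particular, this quotient is
torsion free.

The following element will replace the symmetrizer $\frac{1}{p!}\sum_g g$,
which is not defined over $\kk$.

\begin{lemma}\label{weights}
There is $e\in \kk S_p$ such that $\varepsilon(e)=1$ and
$e(g-1)\in \theta_p\kk S_p$ for all $g\in S_p$.
\end{lemma}

\begin{proof}
For commuting variables $l,r$ we have
$(l-r)^{p-1}\equiv\sum_{j=0}^{p-1}l^jr^{p-1-j}$ modulo $p$. Applying this to
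left and right multiplication by $y$, we get
\begin{equation}\label{jacobson}
({\rm ad}\,y)^{p-1}z\equiv\sum_{j=0}^{p-1}y^jzy^{p-1-j}\pmod p.
\end{equation}
Put $y=x_1+\dots+x_{p-1}$, $z=x_p$, and take multilinear parts. The left side
gives an element $w\in\Lie_p$, and the right side gives $N:=\sum_{g\in S_p}g$.
Thus
$$
e:=\frac{w-N}{p}\in\ZZ S_p.
$$
By Wilson's theorem, $\varepsilon(e)=-(p-1)!\equiv 1$ modulo $p$. Since $Ng=N$,
we have $p\,e(g-1)=w(g-1)\in\Lie_p$. As $\ZZ S_p/\Lie_p$ is torsion free,
$e(g-1)\in\Lie_p$. Now reduce modulo $p$.
\end{proof}

\begin{example}
For $p=3$ we get $e=-x_1x_3x_2-x_2x_3x_1$. Here $e(s_1-1)=0$ and
$e(s_2-1)=-[x_1,[x_2,x_3]]$.
\end{example}

\subsection{Lie algebras and the $p$-Jacobi identity}
We use the terminology of \cite{E}. An {\it operadic Lie algebra} is an object
$L$ with a skew-symmetric bracket $L\otimes L\to L$ satisfying the Jacobi
identity. Its enveloping algebra $U(L)$ is the quotient of the tensor algebra
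$TL$ by the relation $xy-yx=[x,y]$, filtered by tensor degree. The free
operadic Lie algebra on the object $L$ is
$$
\FOLie(L)=\bigoplus_{n\ge 1}\FOLie_n(L),\qquad
\FOLie_n(L)=(L^{\otimes n}\otimes\Lie_n)_{S_n}.
$$
The identity of $L$ extends to Lie homomorphisms $\phi^L:\FOLie(L)\to TL$ and
$\beta^L:\FOLie(L)\to L$. Let $E(L)=\oplus_nE_n(L)$ be the kernel of $\phi^L$.

\begin{definition}
An operadic Lie algebra $L$ is {\it PBW} if the natural surjection
$SL\to{\rm gr}U(L)$ is an isomorphism. It is a {\it Lie algebra} if $\beta^L$
vanishes on $E(L)$. It satisfies the {\it $p$-Jacobi identity} if $\beta^L$
vanishes on $E_p(L)$.
\end{definition}

Let $b_p:L^{\otimes p}\to L$ be the iterated bracket
$[\dots[x_1,x_2],\dots,x_p]$ of $L$.

\begin{lemma}\label{factor}
If $L\in\Ver_p$ satisfies the $p$-Jacobi identity, then $b_p=h\circ\theta_p$
for some morphism $h:L^{\otimes p}\to L$.
\end{lemma}

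\begin{proof}
Let $q:L^{\otimes p}\to\FOLie_p(L)$ be the iterated bracket of $\FOLie(L)$.
Then $\phi^L\circ q=\theta_p$ and $\beta^L\circ q=b_p$. So $q$ maps
$\Ker\,\theta_p$ into $E_p(L)$, and $b_p$ vanishes on $\Ker\,\theta_p$. This
defines $h$ on the image of $\theta_p$, and we extend it by zero on a
complement.
\end{proof}

\section{The PBW theorem}

In this section $L$ is an operadic Lie algebra in $\Ver_p$.

\subsection{An affine action of the symmetric group}\label{aff}
For $1\le i<k$, let $d_i:L^{\otimes k}\to L^{\otimes k-1}$ be the bracket of
the factors in places $i$ and $i+1$. Let $U_n$ be the quotient of
$\oplus_{k=0}^nL^{\otimes k}$ by the images of the morphisms $1-s_i-d_i$ on
$L^{\otimes k}$, for $1\le i<k\le n$. In other words, we impose only those
relations of $U(L)$ which have degree $\le n$. Then $U(L)=\varinjlim U_n$, the
cokernel of the natural map $U_{n-1}\to U_n$ is $S^nL$, and concatenation
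defines products $U_r\otimes U_t\to U_{r+t}$ compatible with these natural
maps. We denote all the projections $L^{\otimes k}\to U_n$, $k\le n$, by $\pi$,
and omit them in formulas with letters.

For $n\ge 1$, consider the vector space $A_n:=\Hom(L^{\otimes n},U_{n-1})$.

\begin{lemma}\label{action}
The formula $f*s_i:=f\circ s_i+\pi\circ d_i$ defines a right action of $S_n$ on
$A_n$ by affine transformations. The linear part of $f\mapsto f*g$ is
$f\mapsto f\circ g$.
\end{lemma}

\begin{proof}
We check the Coxeter relations, suppressing the tensor factors which are not
moved. Skew-symmetry says that $d_i\circ s_i=-d_i$, so $f*s_i*s_i=f$.

Let $j>i+1$, and let $x,y,z,t$ occupy the places $i,i+1,j,j+1$. Then
$f*s_i*s_j-f*s_j*s_i$ is
$$
(xy-yx)[z,t]-[x,y](zt-tz).
$$
This is zero, as both terms equal $[x,y][z,t]$ in $U_{n-1}$.

Finally, let $x,y,z$ occupy the places $i,i+1,i+2$. Then
$f*s_i*s_{i+1}*s_i-f*s_{i+1}*s_i*s_{i+1}$ is
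$$
\bigl([x,y]z+y[x,z]+[y,z]x\bigr)-\bigl(x[y,z]+[x,z]y+z[x,y]\bigr).
$$
In $U_{n-1}$ this equals $[[x,y],z]+[[z,x],y]+[[y,z],x]=0$.
\end{proof}

Thus $f\in A_n$ is a fixed point if and only if
\begin{equation}\label{fixed}
f\circ(1-s_i)=\pi\circ d_i,\qquad 1\le i<n.
\end{equation}

\begin{lemma}\label{criterion}
If $S_n$ has a fixed point in $A_n$ for all $n\ge 1$, then $L$ is PBW.
\end{lemma}

\begin{proof}
Let $f\in A_n$ be fixed. By \eqref{fixed}, the morphism equal to $f$ in degree
$n$ and to $\pi$ in lower degrees descends to a morphism $U_n\to U_{n-1}$. It
is left inverse to $U_{n-1}\to U_n$. So all the maps $U_{n-1}\to U_n$ are
injective, the $U_n$ are the terms of the filtration of $U(L)$, and
${\rm gr}_nU(L)=U_n/U_{n-1}=S^nL$.
\end{proof}

We need two more pieces of notation. For $a=\sum_g a_gg\in\kk S_n$, put
$f*a:=\sum_g a_g(f*g)$. Since the action is affine, for $g\in S_n$ we have
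\begin{equation}\label{affine}
f*(ag)=
\begin{cases}
(f*a)*g&\text{if }\varepsilon(a)=1,\\
(f*a)\circ g&\text{if }\varepsilon(a)=0.
\end{cases}
\end{equation}
For a subobject $Y\subset L^{\otimes n}$, put $A(Y):=\Hom(Y,U_{n-1})$; this is
a quotient of $A_n$. The restriction of $f*g$ to $Y$ depends only on the
restriction of $f$ to $gY$, so $g$ induces an affine bijection
$A(gY)\to A(Y)$. In particular, any subgroup of $S_n$ preserving $Y$ acts on
$A(Y)$.

\subsection{Fixed points in degrees $n\le p$}

\begin{proposition}\label{low}
(i) If $n<p$, then $S_n$ has a fixed point in $A_n$.

(ii) Let $Y\subset L^{\otimes p}$ be an $S_p$-stable subobject, and suppose
that $b_p=h\circ\theta_p$ on $Y$ for some $h:Y\to L$. Then $S_p$ has a fixed
point in $A(Y)$.
\end{proposition}

\begin{proof}
(i) Take $\frac{1}{n!}\sum_g f*g$ for any $f\in A_n$.

(ii) We claim that for every $f\in A(Y)$,
\begin{equation}\label{key}
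f*\theta_p=f\circ\theta_p-\pi\circ b_p.
\end{equation}
Write $\theta_{p-1}(y,x_3,\dots,x_p)=\sum\pm\,uyv$, where $u,v$ are words in
$x_3,\dots,x_p$. Then $\theta_p=\sum\pm(ux_1x_2v-ux_2x_1v)$. If $g$ is the word
$ux_1x_2v$, with $x_1$ in place $i$, then $ux_2x_1v=s_ig$, and
$$
f*(g-s_ig)=(f-f*s_i)\circ g=f\circ(g-s_ig)-u[x_1,x_2]v.
$$
Summing with signs, we get
$$
f*\theta_p=f\circ\theta_p-\theta_{p-1}([x_1,x_2],x_3,\dots,x_p).
$$
The last term is an iterated commutator of only $p-1$ factors from $L$, so the
relations of $U_{p-1}$ turn it into their iterated bracket. This proves
\eqref{key}.

Now take $f=\pi\circ h$. Then $f*\theta_p=0$ by \eqref{key}, hence $f*a=0$ for
all $a\in\theta_p\kk S_p$ by \eqref{affine}. So for the element $e$ of Lemma
\ref{weights} and any $g\in S_p$,
$$
(f*e)*g-f*e=f*\bigl(e(g-1)\bigr)=0.
$$
Thus $f*e$ is a fixed point.
\end{proof}

\subsection{The induction step}
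Choose a decomposition $L=\oplus_{j\in I}X_j$ into simple objects.

\begin{proposition}\label{step}
Let $n\ge 3$, and suppose that $S_r$ has a fixed point $f_r\in A_r$ for every
$1\le r<n$.

(i) If $r+t=n$ and $r,t\ge 1$, then $S_r\times S_t$ has a fixed point in $A_n$.

(ii) If $S_n$ has a fixed point in $A(X_j^{\otimes n})$ for every $j\in I$,
then it has one in $A_n$.

(iii) Let $X=X_j$, and let $Y\subset X^{\otimes n}$ be an $S_n$-stable
subobject such that $\Hom(Y,S^{n-2}X\otimes\wedge^2X)=0$. Then $S_n$ has a
fixed point in $A(Y)$.
\end{proposition}

\begin{proof}
(i) Let $u,v$ label the two factors of $L^{\otimes r}\otimes L^{\otimes t}$,
and put
$$
f(u\otimes v):=f_r(u)\,v+u\,f_t(v)-f_r(u)f_t(v).
$$
All three products make sense in $U_{n-1}$. For $i<r$, equation \eqref{fixed}
for $f_r$ gives
$$
f\bigl((u-s_iu)\otimes v\bigr)=(d_iu)\,v+(u-s_iu-d_iu)f_t(v)=(d_iu)\,v,
$$
since $u-s_iu-d_iu=0$ in $U_r$. So $f*s_i=f$. The case $i>r$ is symmetric.

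(ii) We have $A_n=\prod A(X_{j_1}\otimes\dots\otimes X_{j_n})$, and $S_n$
permutes the factors according to its action on the sequences
$(j_1,\dots,j_n)$. It is therefore enough to choose one sequence in each orbit,
and a point of the corresponding factor fixed by the stabilizer of this
sequence: the translates of these points are the coordinates of a fixed point
in $A_n$. For a constant sequence, such a point is given. In any other orbit,
choose a sequence in which all occurrences of some index come first. Its
stabilizer lies in a subgroup $S_r\times S_t$ with $r,t\ge 1$, so we can
restrict the point provided by (i).

(iii) By (i), there are points $f,f'\in A(X^{\otimes n})$ fixed by
$S_{n-1}\times S_1$ and $S_{n-2}\times S_2$, respectively. For $g\in S_{n-2}$
we have $(f-f')\circ g=f*g-f'*g=f-f'$, so $f-f'$ factors through
$S^{n-2}X\otimes X^{\otimes 2}$. Since $s_{n-1}$ fixes $f'$,
$$
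f*s_{n-1}-f=(f-f')\circ(s_{n-1}-1).
$$
This morphism factors through $S^{n-2}X\otimes\wedge^2X$, so it vanishes on
$Y$. Thus $f|_Y$ is fixed by $s_{n-1}$ as well as by $S_{n-1}$, hence by $S_n$.
\end{proof}

\begin{corollary}\label{onlyp}
If $S_p$ has a fixed point in $A_p$, then $L$ is PBW.
\end{corollary}

\begin{proof}
By Lemma \ref{criterion} and Proposition \ref{low}(i), it remains to find fixed
points for $n>p$. In this range $S^{n-2}X\otimes\wedge^2X=0$ for every simple
$X$: the second factor vanishes if $X=\one$, and the first one vanishes
otherwise, by Lemma \ref{vanish}. So the fixed points exist by induction on
$n$, using Proposition \ref{step}(iii) with $Y=X_j^{\otimes n}$ and then
Proposition \ref{step}(ii).
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main} {\rm (\cite{E}, Theorem 6.6)}
For any prime $p$ and any operadic Lie algebra $L$ in $\Ver_p$, possibly of
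infinite length, the following are equivalent:

(1) $L$ is PBW;

(2) $L$ is a Lie algebra;

(3) the $p$-Jacobi identity holds in $L$.
\end{theorem}

\begin{proof}
The two compositions $\FOLie(L)\to L\to U(L)$ and $\FOLie(L)\to TL\to U(L)$ are
Lie homomorphisms which agree on $L$, so they are equal. The second one kills
$E(L)$. If (1) holds, then $L\to U(L)$ is injective, and (2) follows. Condition
(3) is a part of (2). Finally, if (3) holds, then $S_p$ has a fixed point in
$A_p$ by Lemma \ref{factor} and Proposition \ref{low}(ii) with
$Y=L^{\otimes p}$. So (1) holds by Corollary \ref{onlyp}.
\end{proof}

\begin{remark}
A symmetric tensor functor is exact and faithful, so it preserves and reflects
each of the conditions (1)--(3). Hence, as in \cite{E}, Corollary 6.7, the
theorem extends to every symmetric tensor category with such a functor to
$\Ver_p$.
\end{remark}

\section{Explicit form of the $p$-Jacobi identity}

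For $p=2$ we have $\Ver_2={\rm Vec}$, and $E_2(L)$ is spanned by the elements
$[x,x]$, so the $2$-Jacobi identity reads $[x,x]=0$. Let $p\ge 3$, and let
$W\subset L_2^{\otimes p}$ be the isotypic component of type $L_{p-1}$.

\begin{lemma}\label{thetaW}
The element $\theta_p$ acts on $W$ by zero.
\end{lemma}

\begin{proof}
Every morphism $L_{p-1}\to L_2^{\otimes p}$ has the form $\overline\iota$ for a
homomorphism $\iota:V_{p-1}\to V^{\otimes p}$. Let $v_+,v_-$ be the weight
basis of $V$. The module $V_{p-1}$ is generated by a vector $v$ of weight
$p-2$, and $\iota(v)$ is a linear combination of words with one letter $v_-$
and $p-1$ letters $v_+$. The operator $\theta_p$ sends such a word to $0$ or to
$\pm({\rm ad}\,v_+)^{p-1}v_-$, which is a symmetric tensor by \eqref{jacobson}.
Hence $g\theta_p\circ\iota=\theta_p\circ\iota$ for all $g\in S_p$. So
$\theta_p\circ\overline\iota$ lands in the $S_{p-1}$-invariants of
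$L_2^{\otimes p}$. These are isomorphic to $S^{p-1}L_2\otimes L_2$, which is
zero by Lemma \ref{vanish}.
\end{proof}

\begin{proposition}\label{explicit}
For $p\ge 3$, the conditions of Theorem \ref{main} are equivalent to

(4) $b_p\circ x^{\otimes p}$ vanishes on $W$ for every $x\in\Hom(L_2,L)$.
\end{proposition}

\begin{proof}
If (3) holds, then $b_p\circ x^{\otimes p}=h\circ x^{\otimes p}\circ\theta_p$
by Lemma \ref{factor}, so (4) follows from Lemma \ref{thetaW}.

Conversely, assume (4). By Proposition \ref{low}(i), we may apply Proposition
\ref{step} with $n=p$. By part (ii) of that proposition and Corollary
\ref{onlyp}, it is enough to find a fixed point in $A(X^{\otimes p})$ for each
$X=X_j$. If $X\not\cong L_2$, then $S^{p-2}X\otimes\wedge^2X=0$, by Lemma
\ref{vanish} or because $X=\one$, and Proposition \ref{step}(iii) applies. If
$X\cong L_2$, then $S^{p-2}X\otimes\wedge^2X\cong L_{p-1}$. Write
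$X^{\otimes p}=W\oplus Y$, where $Y$ is the sum of the other isotypic
components; both summands are $S_p$-stable. There is a fixed point in $A(Y)$ by
Proposition \ref{step}(iii), and one in $A(W)$ by (4) and Proposition
\ref{low}(ii) with $h=0$. Together they give the required fixed point.
\end{proof}

\begin{remark}
In \cite{E}, Subsection 6.3, the $p$-Jacobi identity is also written as
$\gamma_p(x)=0$, where $\gamma_p(x)$ is the restriction of
$\beta^L\circ\FOLie_p(x)$ to the subobject $(W\otimes\Lie_p)_{S_p}$ of
$\FOLie_p(L_2)$. This subobject is the image of $W$ under the iterated bracket,
since $\theta_p$ generates $\Lie_p$. So the identity $\gamma_p=0$ is exactly
condition (4).
\end{remark}

\begin{thebibliography}{ACEOPS}

\bibitem[ACEOPS]{ACEOPS} I. Angiono, A. Czenky, P. Etingof, V. Ostrik,
J. Plavnik, G. Sanmarco, Lie algebras in symmetric tensor categories,
arXiv:2610.27492.

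\bibitem[APS]{APS} I. Angiono, J. Plavnik, G. Sanmarco, Contragredient Lie
algebras in symmetric categories, arXiv:2401.02915.

\bibitem[BS]{BS} R. M. Bryant, R. St\"ohr, Lie powers in prime degree,
Q. J. Math. 56 (2005), 473--489.

\bibitem[E]{E} P. Etingof, Koszul duality and the PBW theorem in symmetric
tensor categories in positive characteristic, Adv. Math. 327 (2018), 128--160,
arXiv:1603.08133.

\bibitem[EOV]{EOV} P. Etingof, V. Ostrik, S. Venkatesh, Computations in
symmetric fusion categories in characteristic $p$, IMRN (2017),
arXiv:1512.02309.

\bibitem[ES]{ES} K. Erdmann, M. Schocker, Modular Lie powers and the Solomon
descent algebra, Math. Z. 253 (2006), 295--313.

\bibitem[H]{H} P. J. Higgins, Baer invariants and the Birkhoff--Witt theorem,
J. Algebra 11 (1969), 469--482.

\bibitem[J]{J} N. Jacobson, Lie algebras, Interscience, New York, 1962.

\bibitem[Ja]{Ja} J. C. Jantzen, Representations of algebraic groups, second
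edition, AMS, Providence, 2003.

\bibitem[N]{N} J. Newton, Small Lie algebras in the Verlinde category,
arXiv:2608.10585.

\bibitem[O]{O} V. Ostrik, On symmetric fusion categories in positive
characteristic, Selecta Math. 26 (2020), arXiv:1503.01492.

\bibitem[S]{S} T. Schedler, Connes--Kreimer quantizations and PBW theorems for
pre-Lie algebras, arXiv:0907.1717.

\bibitem[V]{V} S. Venkatesh, Hilbert basis theorem and finite generation of
invariants in symmetric fusion categories in positive characteristic, IMRN
(2016), arXiv:1507.05142.

\end{thebibliography}

\end{document}
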